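\documentclass[12pt,a4paper]{amsart}

\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\def\RR{{\mathbb R}} \def\CC{{\mathbb C}} \def\FF{{\mathbb F}}
\def\TT{{\mathbb T}} \def\XX{{\mathbb X}}
\def\g{{\mathfrak g}} \def\b{{\mathfrak b}} \def\k{{\mathfrak k}}
\def\n{{\mathfrak n}} \def\q{{\mathfrak q}}
\def\cI{{\mathcal I}} \def\cK{{\mathcal K}} \def\cL{{\mathcal L}}
\def\cO{{\mathcal O}} \def\cZ{{\mathcal Z}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\title[Calogero-Ruijsenaars models from Hermitian groups]{Calogero-Ruijsenaars models with arbitrary spins from Hermitian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

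\begin{document}

\begin{abstract}
Marshall obtained a Ruijsenaars type deformation of the hyperbolic $BC_n$ Sutherland model by reducing one symplectic leaf of the Heisenberg double of $SU(n,n)$ at special values of the momentum map. We prove that this reduction gives a Liouville integrable system for every simple group of Hermitian type, on every leaf, at every momentum and for every orbit type. The integrals are the coefficients of two explicit determinants. Their flows are complete, and their generic level sets are unions of cylinders, whose type is determined for $SU(m,n)$ when the free Lax matrix has simple spectrum.
\end{abstract}

\maketitle

\section{Introduction}

Our starting point is the Hamiltonian
\be\label{opening}
\Phi_1=\frac{1+\kappa\kappa'}{2}\sum_{i=1}^n e^{-2q_i}
-\sum_{i=1}^n |T_{ii}|\cos p_i\,\bigl[(1+\kappa e^{-2q_i})(1+\kappa' e^{-2q_i})\bigr]^{1/2},
\ee
where $\kappa,\kappa'$ are non-zero real constants. The unitary matrix $T$ is taken up to conjugation by diagonal unitary matrices, $p_i=\arg T_{ii}$, and the spectrum of the spin matrix $S=e^{-q}T^\dagger e^{2q}Te^{-q}$ is held fixed.

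If $\kappa,\kappa'>0$ and $S$ has an eigenvalue of multiplicity $n-1$, this is the $n$-particle model of Marshall \cite{M}. For a generic pair $(q,T)$ there are $1+n(n-1)/2$ degrees of freedom, while the commuting Hamiltonians of \cite{M} supply at most $n$ independent integrals. We shall find the missing ones, as an instance of a theorem valid for all Hermitian groups.

\subsection{Some history}

The derivation of Calogero type systems by reduction goes back to Kazhdan, Kostant and Sternberg \cite{KKS}. Feh\'er and Pusztai \cite{FP1,FP2} reduced the cotangent bundle of a non-compact simple group $K$ by the left and right actions of a maximal compact subgroup $K_+$. The outcome is in general a spin Sutherland model. For $K=SU(n,n)$ and a momentum of KKS type, it is the three-parameter $BC_n$ model.

Marshall \cite{M} replaced the cotangent bundle in this special case by the Heisenberg double. Feh\'er and G\"orbe \cite{FG2} completed his phase space, on which the system is Liouville integrable, and identified the Hamiltonian as a limit of van Diejen's \cite{vD}. They also treated the compact group $SU(2n)$ \cite{FG1}, whose dual system was found by Feh\'er and Marshall \cite{FM}. Spectral parameters for spinless models of this family are studied in \cite{M2}.

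For other momenta, the nearest results concern superintegrability. Reshetikhin \cite{R} proved it for two-sided reductions of cotangent bundles, under freeness assumptions; see also \cite{CJRX} for stratified spaces. Feh\'er \cite{F} proved it on generic leaves for the conjugation action on the double of a compact group. We know of no earlier proof of Liouville integrability for Marshall's reduction beyond the KKS momenta.

Several of our tools are borrowed. The integrals are a multiplicative version of the argument shifts of Mishchenko and Fomenko \cite{MF}, akin to Sklyanin's boundary transfer matrices \cite{Sk}. Completeness of argument shifts on singular orbits is studied in \cite{Bol,PY}. The two-form of Section \ref{twoform} is that of a conjugacy class \cite{GHJW,AMM}. Treating such a form as a function of the spectral parameter is an idea of Krichever and Phong \cite{KP}, and the passage to triangular form follows Ginzburg's treatment of the nilpotent cone \cite{Gi}.

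\subsection{Summary of the result}

Theorem \ref{main} states that one explicit family of polynomial functions is Liouville integrable on every symplectic leaf of the double quotient $K_+\backslash G/K_+$, where $G$ is the Heisenberg double. Here $K$ is any simple group of Hermitian type, or its compact dual. The Hermitian condition is exactly what makes the reduction of \cite{M} admissible. No genericity or freeness is assumed. The theorem also holds for a two-parameter family of brackets containing that of the double.

The main work is to prove that there are enough integrals. On a level set, the symplectic form is expressed through values of a Laurent polynomial in the spectral parameter. The Lax matrix is conjugate to a Hermitian matrix when this parameter lies on a half-line, and the resulting bounds force the Laurent polynomial to vanish.

Theorem \ref{cylinders} describes the generic level sets. Section \ref{hams} specialises to \eqref{opening}. It recovers the model of \cite{M} and extends it to all spins and to all signs of $\kappa,\kappa'$. We do not compute action variables, and we give Darboux coordinates only in the spinless case.

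\section{The Heisenberg double of a Hermitian group}\label{double}

The following notation is used throughout.

\smallskip
$G\subset SL(N,\CC)$ is a connected complex simple Lie group, stable under $g\mapsto g^\dagger$.

$h$ is a diagonal integer matrix such that $\mathrm{ad}\,h$ preserves $\g$ and has the eigenvalues $1,0,-1$ on it. The eigenspaces are $\n$, $\g_0$, $\n^\dagger$, and $\n$ is abelian.

$J=\epsilon^h$ with $\epsilon=\pm1$, and $\bar g=J(g^\dagger)^{-1}J$, $\bar X=-JX^\dagger J$. Complex conjugation of numbers is denoted by a star.

$K=\{g\in G\mid \bar g=g\}$, and $K_+$ consists of the unitary elements of $G$ commuting with $h$. The group $\cK=K_+\times K_+$ acts on $G$ by left and right multiplication, and ``invariant'' means $\cK$-invariant.
\smallskip

With $\epsilon=-1$ one obtains every simple Lie algebra $\k$ of Hermitian type, for instance from the adjoint representation. With $\epsilon=1$ one obtains the compact duals. The group $K=SU(m,n)$ corresponds to $G=SL(m+n,\CC)$, $h=\diag(0_m,-1_n)$ and $\epsilon=-1$.

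Put $\langle X,Y\rangle=\mathrm{Im}\tr XY$. We have $\tr\bar X\bar Y=(\tr XY)^*$, so $\langle\bar X,\bar Y\rangle=-\langle X,Y\rangle$. Derivatives of a function on $G$ are defined by
\[
\frac{d}{dt}\Big|_{t=0}F(e^{tX}ge^{tY})=\langle D^lF,X\rangle+\langle D^rF,Y\rangle ,
\qquad\text{so that}\quad D^lF\,g=g\,D^rF .
\]
Take an Iwasawa decomposition $\g_0=\k_+\oplus\b_0$ and set $\b=\b_0\oplus\n$. Then $\g=\k\oplus\b$ is a sum of isotropic subalgebras. For real $s$ let
\[
\n_s=\{X+s\bar X\mid X\in\n\},\qquad \q_s=\k_+\oplus\n_s .
\]
Since $[X+s\bar X,Y+s\bar Y]=s([X,\bar Y]+[\bar X,Y])\in\k_+$, the space $\q_s$ is a subalgebra. It is isotropic of half the dimension, so $\q_s^\perp=\q_s$. Also $\q_1=\k$.

For $s\ne1$ let $R_s$ be $+1$ on $\k$ and $-1$ on $\b_0\oplus\n_s$. Fix $s,s'\ne1$ and define
\be\label{pb}
\{F_1,F_2\}=\langle D^lF_1,R_sD^lF_2\rangle+\langle D^rF_1,R_{s'}D^rF_2\rangle .
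\ee
The case $s=s'=0$ is the Heisenberg double \cite{STS}, normalised as in \cite{M}. The parameters $s,s'$ are modelled on the Poisson pencil of a Hermitian symmetric space \cite{KRR}.

\medskip
\noindent\textbf{Remark.} No other non-compact groups are admissible for this choice of $\b$. Let $\k$ be a non-compact real form containing the compact Cartan subalgebra attached to the Iwasawa algebra $\b$. The admissibility criterion of \cite{STS}, used in \cite{M}, requires the annihilator of $\k_+$ in $\b$ to be a subalgebra. This annihilator is the sum of the positive non-compact root spaces. Grade $\g$ by the total coefficient of the non-compact simple roots. A root is non-compact precisely when its degree is odd, and $\g_1$ generates the positive part. The criterion therefore forces $\g_2=[\g_1,\g_1]=0$, which is our assumption on $h$.
\medskip

The derivatives of an invariant function lie in $\k_+^\perp$, which equals $\k\oplus\n_s$ for every $s\neq1$. Write
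\[
D^lF=k_F+a_F,\quad D^rF=k'_F+a'_F,\qquad k_F,k_F'\in\k,\ \ a_F\in\n_s,\ \ a'_F\in\n_{s'} .
\]
The vector field $\XX_F=\{\,\cdot\,,F\}$ equals $(k_F-a_F)g+g(k'_F-a'_F)$. Using $D^lF\,g=g\,D^rF$, we get
\be\label{vf}
\XX_F=2(k_Fg-ga'_F)=2(gk'_F-a_Fg).
\ee
For two invariant functions, with the obvious abbreviations,
\be\label{pb2}
\{F_1,F_2\}=\langle a_1,k_2\rangle-\langle a_2,k_1\rangle+\langle a'_1,k'_2\rangle-\langle a'_2,k'_1\rangle .
\ee

\begin{proposition}\label{jacobi}
The invariant functions form a Poisson algebra under \eqref{pb}, and their vector fields are invariant.
\end{proposition}

\begin{proof}
On $\k_+^\perp$ the map $R_s$ commutes with $K_+$. This gives the invariance of the bracket and of the vector fields.

Let $Y_s(X_1,X_2,X_3)$ be the cyclic sum of $\langle[R_sX_1,R_sX_2],X_3\rangle$. Up to sign, the Jacobiator of three functions is $Y_s$ evaluated on their left derivatives minus $Y_{s'}$ evaluated on their right derivatives. If each $X_i$ lies in $\k$ or in $\n_s$, with $R_sX_i=e_iX_i$, then
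\[
Y_s=(e_1e_2+e_2e_3+e_3e_1)\langle[X_1,X_2],X_3\rangle .
\]
The first factor is $-1$ unless the three signs agree. In that case the second factor vanishes, because $\k$ and $\q_s$ are isotropic subalgebras. Thus $Y_s=-\langle[X_1,X_2],X_3\rangle$ on $\k_+^\perp$, and the two terms of the Jacobiator cancel.
\end{proof}

Introduce the matrices
\[
H=gJg^\dagger,\quad \Lambda=HJ=g\bar g^{-1},\qquad H'=H(g^{-1}),\quad \Lambda'=H'J=g^{-1}\Lambda^{-1}g .
\]
Let $\cI$ be the finite set of coefficients, with respect to $z$ and $\lambda$, of
\be\label{integrals}
\det(\Lambda z^h-\lambda)\qquad\text{and}\qquad\det(\Lambda' z^h-\lambda).
\ee
These are invariant polynomials in the entries of $g$ and $g^\dagger$. They are real, because for real $z$ the matrix $\Lambda z^h$ is the product of the Hermitian matrices $H$ and $Jz^h$. The free Hamiltonians $\Phi_j=-\frac1{2j}\tr\Lambda^j$ of \cite{M} are polynomials in them.

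\begin{proposition}\label{commute}
The functions in $\cI$ are in involution, and their vector fields are complete on $G$.
\end{proposition}

\begin{proof}
Inversion on $G$ exchanges $\Lambda$ with $\Lambda'$ and $s$ with $s'$. We may therefore start from an invariant function $I$ of $\Lambda$. It is unchanged by right multiplication by $K$, so $D^rI\in\k$ and $\XX_I=2k_Ig$. This field preserves $\Lambda'$. Hence $I$ commutes with the coefficients of the second determinant.

Now take $I_1=\tr(\Lambda z^h)^i$ and $I_2=\tr(\Lambda w^h)^j$, with $z\ne w$ real and non-zero. An element $a\in\q_z$ satisfies $\bar a=z^haz^{-h}$. The variation $\delta g=ag$ therefore gives $\delta(\Lambda z^h)=[a,\Lambda z^h]$, and $D^lI_1\in\q_z^\perp=\q_z$. So, modulo $\k_+$,
\[
D^lI_1=X_1+z\bar X_1,\qquad D^lI_2=X_2+w\bar X_2,\qquad X_1,X_2\in\n .
\]
Both right derivatives lie in $\k$, whence
\[
0=\langle D^rI_1,D^rI_2\rangle=\langle D^lI_1,D^lI_2\rangle=(w-z)\langle X_1,\bar X_2\rangle .
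\]
Thus $X_1,\bar X_1$ are orthogonal to $X_2,\bar X_2$. As $R_s(X_2+w\bar X_2)$ is a real combination of $X_2$ and $\bar X_2$, both terms of $\{I_1,I_2\}$ vanish. Continuity in $w$ and Newton's identities give involutivity.

In particular, the flow of a coefficient $I$ of the first determinant preserves $\tr(\Lambda\epsilon^h)^2=\tr H^2$. Since $H$ is Hermitian, it stays bounded. The matrix $k_I$ is a polynomial function of $H$, so $\dot g=2k_Ig$ is a linear equation with bounded coefficients. Its solutions exist for all time.
\end{proof}

\section{The reduced space}

We use standard facts about compact group actions \cite{OR,Sch}. The quotient $G/\cK$ is a finite union of real analytic manifolds of constant orbit type. The differentials at $g$ of the invariant polynomials are exactly the covectors which annihilate the orbit and are fixed by the stabiliser. Finitely many such polynomials embed $G/\cK$ as a closed semialgebraic set in a Euclidean space.

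By Proposition \ref{jacobi} the flows of invariant functions preserve stabilisers, so each of these manifolds is Poisson. We call their symplectic leaves the \emph{reduced leaves}. A reduced leaf $\cL$ is a connected analytic manifold with symplectic form $\omega(\XX_{F_1},\XX_{F_2})=\{F_1,F_2\}$. Every point of $G/\cK$ lies on one.

\begin{theorem}\label{main}
Let $G,h,\epsilon$ be as in Section \ref{double}, let $s,s'\neq1$, and let $\cL$ be any reduced leaf, of dimension $2\ell$. The coefficients $\cI$ of \eqref{integrals} are in involution on $\cL$ and have complete flows. Every analytic submanifold of $\cL$ on which they are constant is isotropic. Their differentials span a space of dimension $\ell$ on a dense open subset of $\cL$.
\end{theorem}

The proof is completed in Section \ref{levelset}. It uses the following version of the Alekseev-Malkin formula \cite{AM}. For matrix-valued one-forms we write $\langle a\wedge k\rangle(v,w)=\langle a(v),k(w)\rangle-\langle a(w),k(v)\rangle$.

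\begin{lemma}\label{form}
Near any point of $\cL$ there is an analytic section $g$ with values in $G$, and there are analytic one-forms $a,a',k,k'$ with values in $\q_s,\q_{s'},\k,\k$ respectively, such that
\be\label{dg}
dg=ag+gk'=kg+ga',\qquad -4\omega=\langle a\wedge k\rangle+\langle a'\wedge k'\rangle .
\ee
\end{lemma}

\begin{proof}
The projection onto a manifold of constant orbit type is an analytic fibre bundle, so a section exists. Choose invariant polynomials whose vector fields form a local frame on $\cL$. On the member of this frame belonging to $F$, the form $dg$ takes the value $\XX_F+\eta g+g\eta'$, with analytic functions $\eta,\eta'$ valued in $\k_+$. Define the four forms on this vector by
\[
a=\eta-2a_F,\quad k=\eta+2k_F,\quad a'=\eta'-2a'_F,\quad k'=\eta'+2k'_F .
\]
The first formula follows from \eqref{vf}. The second follows from \eqref{pb2}, because $\k_+$ is orthogonal to $\k$, $\q_s$ and $\q_{s'}$.
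\end{proof}

For the Heisenberg double itself we can say what the reduced leaves are. Put $\q=\q_0$ and $Q=K_+\exp\n$. The group $Q$ acts on Hermitian matrices by $H\mapsto uHu^\dagger$, and $Q_H$ denotes the stabiliser of $H$.

\begin{proposition}\label{leaves}
Let $s=s'=0$ and $g_0\in G$. Let $\cZ$ be the set of $g$ for which $H$ and $H'$ lie in the $Q$-orbits of $H(g_0)$ and $H'(g_0)$. Then $\cZ/\cK$ is closed. It is a finite union of reduced leaves, each of which is a semialgebraic embedded submanifold. If only central elements of $G\times G$ in $\cK$ fix $g$, the leaf through $g$ has dimension
\be\label{dim}
\dim_\RR G-2\dim K_+-\dim Q_H-\dim Q_{H'} .
\ee
\end{proposition}

\begin{proof}
We have $\cZ=Qg_0K\cap Kg_0Q$, a semialgebraic set. Orbits of a unipotent linear group are closed \cite[\S3.1]{CG}, and $K_+$ is compact. So the $Q$-orbits are closed, and so are the two double cosets. By \eqref{vf} every $\XX_F$ is tangent to both double cosets. Hence $\cZ/\cK$ is a union of leaves.

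Conversely, suppose $v=ag+gk'=kg+ga'$ is tangent to both double cosets and is fixed by the stabiliser of $g$. By averaging, we may assume that the quadruple $(a,k,a',k')$ is also fixed. As $(k-a)g=g(k'-a')$, the covector with left derivative $k-a$ annihilates the $\cK$-orbit. It therefore equals $2\,dF$ for an invariant $F$. By \eqref{vf}, $v-\XX_F$ is tangent to the orbit. Since the tangent space to a set of constant orbit type is spanned by fixed vectors and vectors along the orbit, every submanifold of $\cZ/\cK$ of constant orbit type is tangent to the leaves.

Partition $\cZ/\cK$ into finitely many connected semialgebraic submanifolds on which the orbit type and the rank of the bracket are constant \cite{BCR}. By the local splitting theorem for Poisson manifolds, each of them lies in a single leaf. So there are finitely many leaves, and they are semialgebraic. A leaf meets a small semialgebraic transversal in a countable semialgebraic set, which is finite. Hence the leaf is embedded.

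Finally, the conormal spaces of the two double cosets are $\q\cap g\k g^{-1}$ and $\k\cap g\q g^{-1}$. Their dimensions are $\dim Q_H$ and $\dim Q_{H'}$. They intersect in $\k_+\cap g\k_+g^{-1}$, the Lie algebra of the stabiliser of $g$. This gives \eqref{dim}.
\end{proof}

\noindent\textbf{Remark.} If $ss'\neq0$, the four matrices $\Lambda s^h$, $s^{-h}$, $g\Lambda's'^{\,h}g^{-1}$ and $gs'^{\,-h}g^{-1}$ have product $1$, and their spectra are constant on each leaf. Quadruples of this kind, with special multiplicities, underlie the description of the five-coupling van Diejen system by Chalykh and Ryan \cite{CR}. We do not pursue that connection.

\section{A two-form for isospectral matrices}\label{twoform}

Let $E$ be a field with two derivations $\partial_1,\partial_2$. An element killed by both is called constant. A one-form is a pair $\xi=(\xi_1,\xi_2)$ of $N\times N$ matrices over $E$. We write
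\[
d\gamma=(\partial_1\gamma,\partial_2\gamma),\qquad
\tr(\xi\wedge\zeta)=\tr(\xi_1\zeta_2-\xi_2\zeta_1)=-\tr(\zeta\wedge\xi).
\]
Suppose that $\gamma\in GL_N(E)$ satisfies $d\gamma=[\xi,\gamma]$ for some $\xi$, and set
\[
\Omega(\gamma)=\tr(\xi\wedge\gamma\xi\gamma^{-1}).
\]
Adding to $\xi$ a form $\zeta$ which commutes with $\gamma$ changes this by $\tr(\zeta\wedge\xi)+\tr(\xi\wedge\zeta)=0$. So $\Omega(\gamma)$ is well defined, and it is unaffected by extending $E$. A solution $\xi$ exists whenever the eigenvalues of $\gamma$ are constants in $E$. Indeed, in that case $\gamma=u\gamma_0u^{-1}$ with $\gamma_0$ a constant Jordan matrix, and one may take $\xi=du\,u^{-1}$.

Let $u\in GL_N(E)$ and $\theta=u^{-1}du$. The form $u(\xi+\theta)u^{-1}$ is a solution for $u\gamma u^{-1}$. Using $d\gamma\,\gamma^{-1}+\gamma^{-1}d\gamma=\gamma^{-1}\xi\gamma-\gamma\xi\gamma^{-1}$, we obtain
\be\label{gauge}
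\Omega(u\gamma u^{-1})=\Omega(\gamma)+\tr\bigl(\theta\wedge(\gamma\theta\gamma^{-1}-d\gamma\,\gamma^{-1}-\gamma^{-1}d\gamma)\bigr).
\ee

\begin{lemma}\label{triangular}
If $U\in GL_N(E)$ is upper triangular with constant diagonal, then $\Omega(U)=0$.
\end{lemma}

\begin{proof}
The last term of \eqref{gauge} vanishes if $u$ is constant. It also vanishes if $u$ and $\gamma$ are upper triangular and $\gamma$ has constant diagonal, since it then reduces to $\sum_i\theta_{ii}\wedge\theta_{ii}$.

Write $U=u\gamma_0u^{-1}$ with $\gamma_0$ constant and upper triangular. Take a Bruhat decomposition $u=u_1wu_2$, with $u_1,u_2$ upper triangular and $w$ a permutation matrix. The matrices
\[
U_2=u_2\gamma_0u_2^{-1},\qquad U_1=wU_2w^{-1}=u_1^{-1}Uu_1
\]
are both upper triangular with constant diagonal. Hence $\Omega(U)=\Omega(U_1)=\Omega(U_2)=\Omega(\gamma_0)=0$.
\end{proof}

From now on $\FF$ is the field of fractions of the ring of germs at $0\in\RR^2$ of complex-valued real analytic functions, with the two partial derivatives. They act on $\FF(z)$ and on $\FF((\tau))$ through the coefficients. The next lemma shows that $\Omega$ has no poles where eigenvalues collide or the Jordan type changes.

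\begin{lemma}\label{special}
Suppose $\gamma\in GL_N(\FF[[\tau]])$ has all its eigenvalues in $\CC[[\tau]]$. Then $\Omega(\gamma)\in\FF[[\tau]]$, and its constant term is $\Omega(\gamma|_{\tau=0})$.
\end{lemma}

\begin{proof}
Choose a complete $\gamma$-invariant flag in $\FF((\tau))^N$ and intersect it with $\FF[[\tau]]^N$. The successive quotients are free modules of rank one. Hence $\gamma=uUu^{-1}$, where $u,U\in GL_N(\FF[[\tau]])$ and $U$ is upper triangular with constant diagonal. By \eqref{gauge} and Lemma \ref{triangular}, $\Omega(\gamma)$ is a polynomial in the entries of $u^{\pm1},U^{\pm1},du,dU$. Setting $\tau=0$ gives the same formula for $\gamma|_{\tau=0}$.
\end{proof}

\section{Computation of the symplectic structure on a level set}\label{levelset}

We first use only one of the two determinants.

\begin{proposition}\label{key}
Let $g:(\RR^2,0)\to G$ be an analytic germ with $dg=ag+gk'$, where $a$ and $k'$ are analytic one-forms with values in $\q_s$ and $\k$. Suppose that $\det(\Lambda z^h-\lambda)$ is constant along $g$. Then every solution $\xi$ over $\FF$ of $d\Lambda=[\xi,\Lambda]$ satisfies
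\[
\tr\bigl((a-\bar a)\wedge\xi\bigr)=0 .
\]
\end{proposition}

\begin{proof}
Put $\gamma=\Lambda z^h\in GL_N(\FF(z))$. For $z=\epsilon t^2$ with $t>0$ the matrix
\be\label{herm}
t^h\gamma t^{-h}=t^hHt^h
\ee
is Hermitian.

\smallskip\noindent\emph{Step 1: $\Omega(\gamma)$ is a Laurent polynomial in $z$.}
Let $\lambda_i$ be the distinct eigenvalues of $\gamma$. By assumption they lie in an algebraic closure of $\CC(z)$. The product $\prod_i(\gamma-\lambda_i)$ is rational in $z$. By \eqref{herm} it vanishes for infinitely many $z$, and hence identically. So $\gamma=\sum_i\lambda_iP_i$, with the spectral projectors
\[
P_i=\prod_{j\ne i}\frac{\gamma-\lambda_j}{\lambda_i-\lambda_j}.
\]
Differentiating $P_jP_i=\delta_{ij}P_j$ shows that $\xi(z)=\sum_i dP_i\,P_i$ satisfies $[\xi(z),P_j]=dP_j$. Hence $d\gamma=[\xi(z),\gamma]$. The form $\xi(z)$ is symmetric in the $\lambda_i$, so it is rational in $z$ with a denominator in $\CC[z]$. The same is therefore true of $\Omega(\gamma)$.

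Given $z_0\in\CC^\times$, Puiseux's theorem provides a substitution $z=z_0+\tau^e$ after which the $\lambda_i$ lie in $\CC[[\tau]]$. Lemma \ref{special} shows that $\Omega(\gamma)$ is regular at $z_0$. Thus $\Omega(\gamma)\in\FF[z,z^{-1}]$, and its value at any $z_0\neq0$ is $\Omega(\Lambda z_0^h)$.

\smallskip\noindent\emph{Step 2: a second expression.}
We have $d\Lambda=a\Lambda-\Lambda\bar a$. With $\hat a=z^{-h}\bar az^h$ this reads $d\gamma=a\gamma-\gamma\hat a$. Any solution of $d\gamma=[\xi,\gamma]$ therefore satisfies $(\xi-a)\gamma=\gamma(\xi-\hat a)$. Applying this twice,
\[
\begin{aligned}
\Omega(\gamma)&=\tr(a\wedge\xi)+\tr(\gamma^{-1}\xi\gamma\wedge\hat a)\\
&=\tr\bigl((a-\hat a)\wedge\xi\bigr)+\tr(a\wedge\Lambda\bar a\Lambda^{-1}).
\end{aligned}
\]
The last term does not depend on $z$. So $\delta(z)=\Omega(\gamma)-\tr(a\wedge\Lambda\bar a\Lambda^{-1})$ is a Laurent polynomial. Write $a=\eta+X+s\bar X$, with $\eta$ valued in $\k_+$ and $X$ in $\n$. Then $\hat a=\eta+z\bar X+sz^{-1}X$, and
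\be\label{delta}
\delta(z)=\tr\bigl((a-\hat a)\wedge\xi\bigr)=\Bigl(1-\frac sz\Bigr)\tr\bigl((X-z\bar X)\wedge\xi\bigr).
\ee
By Step 1, this also holds at each numerical value $z=z_0\ne0$, with any solution $\xi$ for the matrix $\Lambda z_0^h$.

\smallskip\noindent\emph{Step 3: behaviour at $0$ and $\infty$.}
Put $z=\epsilon t^2$ and conjugate by $t^h$ inside the trace. This gives
\be\label{bound}
\delta(\epsilon t^2)=(t-\epsilon st^{-1})\,\tr\bigl((X-\epsilon\bar X)\wedge\tilde\xi\,\bigr),\qquad
\tilde\xi=\sum_i d\tilde P_i\,\tilde P_i,
\ee
where the $\tilde P_i$ are the spectral projectors of $t^hHt^h$.

Expand in $\tau=t^{1/e}$ at $t=0$, or in $\tau=t^{-1/e}$ at $t=\infty$, for a suitable $e$. The $\lambda_i$ become convergent Laurent series in $\tau$. They are real for small $\tau>0$, so their coefficients are real. Consequently $\tilde P_i$ is a Laurent series over $\FF$ with Hermitian coefficients. If it had a pole, then $\tilde P_i^2=\tilde P_i$ would force its leading coefficient to have square zero. This is impossible for a non-zero Hermitian matrix. Hence $\tilde P_i$ and $\tilde\xi$ have no pole in $\tau$.

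By \eqref{bound}, $\delta$ is $O(t)$ at infinity and $O(t^{-1})$ at zero. Being a Laurent polynomial in $t^2$, it is independent of $z$. If $s=0$, it is $O(t)$ at zero, so it vanishes. If $s\neq0$, it vanishes at $z=s$ by \eqref{delta}. In both cases $\delta(1)=0$, which is the assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Involutivity and completeness follow from Proposition \ref{commute}.

Take an analytic germ $(\RR^2,0)\to\cL$ along which $\cI$ is constant, and pull back the objects of Lemma \ref{form}. We must show that the pull-back of $\omega$ is zero. The eigenvalues of $\Lambda$ are constant, so we can choose $\xi$ with $d\Lambda=[\xi,\Lambda]$. Define $\xi'$ by $dg=\xi g+g\xi'$. From $\bar g=\Lambda^{-1}g$ and $\Lambda'=g^{-1}\bar g$ we get
\[
d\bar g=\xi\bar g+\bar g\xi',\qquad d\Lambda'=[-\xi',\Lambda'].
\]
Apply Proposition \ref{key} to $g$, and also to $g^{-1}$, for which $d(g^{-1})=-a'g^{-1}-g^{-1}k$. The result is
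\be\label{both}
\tr\bigl((a-\bar a)\wedge\xi\bigr)=0,\qquad \tr\bigl((a'-\bar a')\wedge\xi'\bigr)=0 .
\ee
By \eqref{dg} we have $(a-\xi)g=g(\xi'-k')$ and $(k-\xi)g=g(\xi'-a')$. Therefore
\[
\tr\bigl((a-\xi)\wedge(k-\xi)\bigr)=\tr\bigl((\xi'-k')\wedge(\xi'-a')\bigr).
\]
Since $d\bar g=\bar a\bar g+\bar gk'=k\bar g+\bar g\bar a'$, the same identity holds with $\bar a,\bar a'$ in place of $a,a'$. Subtracting the two,
\[
\tr\bigl((a-\bar a)\wedge(k-\xi)\bigr)=\tr\bigl((a'-\bar a')\wedge(\xi'-k')\bigr).
\]
Together with \eqref{both} and \eqref{dg}, this gives
\[
-8i\omega=\tr\bigl((a-\bar a)\wedge k\bigr)+\tr\bigl((a'-\bar a')\wedge k'\bigr)=0 .
\]
This proves the isotropy statement.

As $\cL$ is connected and analytic, $d\cI$ has its maximal rank $\rho$ on a dense open set. There the level sets are analytic submanifolds of dimension $2\ell-\rho$. Isotropy gives $\rho\ge\ell$, and involutivity gives $\rho\le\ell$.
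\end{proof}

\section{The generic level sets}

A reduced leaf need not be closed in $G/\cK$, so a level set could run into a smaller leaf. The next theorem shows that this does not happen generically.

\begin{theorem}\label{cylinders}
Let $s=s'=0$, and let $\cL$ be a reduced leaf of dimension $2\ell$. There is a dense open subset of $\cL$, a union of level sets of $\cI$, with the following property. Each connected component $Z$ of a level set in it is closed in $G/\cK$ and is diffeomorphic to some $\TT^{\ell-r}\times\RR^r$, on which the flows act by translations.

If $K=SU(m,n)$ and $\Lambda$ has simple spectrum on $Z$, then $2r$ is the number of non-real eigenvalues of $\Lambda$.
\end{theorem}

\begin{proof}
By Proposition \ref{leaves}, the frontier $\overline{\cL}\setminus\cL$ is a semialgebraic set of dimension less than $2\ell$, contained in a finite union of leaves. It is preserved by the local flows of invariant functions. So it is itself a finite union of leaves, each of dimension less than $2\ell$. On these $d\cI$ has rank less than $\ell$, by involutivity.

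The image under $\cI$ of the frontier, and of the points of $\cL$ where $d\cI$ has rank less than $\ell$, is therefore semialgebraic of dimension less than $\ell$ \cite{BCR}. Remove from $\cL$ the preimage of the closure of this image. By Theorem \ref{main} a dense open set remains. The level sets in it are closed $\ell$-dimensional manifolds, whose tangent spaces are spanned by the complete commuting vector fields of $\cI$. Each component is then a quotient of $\RR^\ell$ by a discrete subgroup. This proves the first part.

Now let $K=SU(m,n)$. The matrix $\Lambda$ is self-adjoint for the form $J$. Let $\lambda_j,\lambda_j^*$, $j=1,\dots,r_0$, be its non-real eigenvalues, and let $Y_j$ be the difference of the spectral projectors of $\lambda_j$ and $\lambda_j^*$. Then $Y_j$ is traceless, and it equals $if_j(\Lambda)$ for a real polynomial $f_j$ which is fixed on $Z$. Direct differentiation gives
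\be\label{free}
\XX_{\Phi_j}=-2i\bigl(\Lambda^j-N^{-1}\tr\Lambda^j\bigr)g .
\ee
Hence $g\mapsto\exp(\sum_jt_jY_j)g$ is an action of $\RR^{r_0}$ on $Z$ by translations. It is proper, since $\exp(\sum_j t_jY_j)$ has the eigenvalues $e^{\pm t_j}$.

It is also cocompact. Over $Z$ the matrices $\Lambda$ and $\Lambda'^{-1}=g^{-1}\Lambda g$ are bounded and have a fixed simple spectrum. They can therefore be diagonalised by matrices $u,u'$ lying in a compact subset of $GL(N,\CC)$. Then $g=uDu'^{-1}$, where $D$ is diagonal, with entries $D_\lambda$ labelled by the eigenvalues. From $g^\dagger Jg=J\Lambda'^{-1}$ we see that $D^\dagger(u^\dagger Ju)D$ is bounded. The only non-zero entries of $u^\dagger Ju$ are in the positions $(\lambda,\lambda^*)$, and they are bounded away from zero. So each $|D_\lambda D_{\lambda^*}|$ is bounded. Using the action, we can arrange that $|D_\lambda|=|D_{\lambda^*}|$ for all $\lambda$, and then $g$ is bounded. Since $Z$ is closed, this proves cocompactness.

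The action thus induces a linear map $\RR^{r_0}\to\RR^r$ which is both injective and surjective. Hence $r=r_0$.
\end{proof}

\section{Commuting Hamiltonians for $SU(n,n)$}\label{hams}

Let $K=SU(n,n)$ and $s=s'=0$, and write $g=\left(\begin{smallmatrix}A&B\\C&D\end{smallmatrix}\right)$ in $n\times n$ blocks. If $H_{22}$ is invertible, the $Q$-orbit of $H$ is determined by the spectra of $H_{22}$ and $(H^{-1})_{11}$. Fix non-zero real numbers $\kappa,\kappa'$ and a $U(n)$-conjugacy class $\cO$ of positive matrices of determinant $1$. By Proposition \ref{leaves}, the constraints
\be\label{constraints}
H_{22}=-\kappa,\qquad (H^{-1})_{11}=\kappa S^{-1}\ \ (S\in\cO),\qquad H'_{22}=-\kappa',\qquad (H'^{-1})_{11}=\kappa'
\ee
define a finite union of reduced leaves. The constraints of \cite{M} are the case $\kappa=y^2$, $\kappa'=x^2$, with $\sigma\sigma^\dagger\in\cO$.

\subsection{Solving the constraints}

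Consider the region where the singular values of $C$ are $e^{q_1}>\dots>e^{q_n}$, with $e^{2q_n}>\max(-\kappa,-\kappa')$. The first and last constraints say that
\[
DD^\dagger=\kappa+CC^\dagger,\qquad A^\dagger A=\kappa'+C^\dagger C .
\]
We may therefore use $\cK$ to arrange that
\[
C=e^q,\qquad A=(\kappa'+e^{2q})^{1/2},\qquad D=(\kappa+e^{2q})^{1/2}\,T,\qquad T\in U(n).
\]
In terms of $E=B-AC^{-1}D$ we have $H'_{22}=-\kappa'E^{-1}C^{-2}(E^\dagger)^{-1}$. So $CE$ is unitary, and the remaining right factor $U(n)$ can be used to make $E=-C^{-1}$. Thus
\[
g=\begin{pmatrix}A&C^{-1}(AD-1)\\ C&D\end{pmatrix},\qquad
g^{-1}=\begin{pmatrix}C^{-1}DC&C^{-1}(1-DA)\\ -C&A\end{pmatrix}.
\]
What is left of the gauge group conjugates $T$ by diagonal unitary matrices. Block multiplication now gives
\be\label{spin}
S=e^{-q}T^\dagger e^{2q}Te^{-q},\qquad \nu:=-H_{12}=e^{-q}(\kappa A-D^\dagger).
\ee
With $\|\cdot\|$ the Hilbert-Schmidt norm,
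\[
\Phi_1=\tfrac12\bigl(\|B\|^2+\|C\|^2-\|A\|^2-\|D\|^2\bigr)
=\tfrac12(1+\kappa\kappa')\tr C^{-2}-\mathrm{Re}\tr(C^{-2}AD),
\]
which is \eqref{opening}.

\begin{corollary}\label{lax}
On every reduced leaf satisfying \eqref{constraints}, the coefficients of
\[
\det(\nu\nu^\dagger+uS-\lambda)
\]
with respect to $u$ and $\lambda$ form a Liouville integrable system, and $\Phi_1=\frac1{2\kappa}\tr\nu\nu^\dagger+\mathrm{const}$. If the leaf contains a point $(q,T)$ at which no entry of $T$ vanishes, there are $1+\frac12\dim\cO$ degrees of freedom. At most $n$ of the free Hamiltonians $\Phi_j$ are independent.
\end{corollary}

\begin{proof}
The Schur complement formula gives $H_{11}=\kappa^{-1}(S-\nu\nu^\dagger)$, and with it the formula for $\Phi_1$. It also gives, for $\mu=-z\lambda$,
\[
(-z)^n\det(\Lambda z^h-\lambda)
=(-\kappa-\mu)^n\det\Bigl(\frac S\kappa-\frac{\mu}{\kappa(\kappa+\mu)}\,\nu\nu^\dagger-\lambda\Bigr).
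\]
So the first determinant in \eqref{integrals} carries the same information as $\det(\nu\nu^\dagger+uS-\lambda)$.

The same formula holds for $\Lambda'$, with $\kappa'$, $1$ and $\nu'=-H'_{12}$ in place of $\kappa$, $S$ and $\nu$. Hence the second determinant depends only on the $n$ coefficients of the characteristic polynomial of $\nu'\nu'^\dagger$, and these are already determined by its value at $z=1$. As $\Lambda'$ is conjugate to $\Lambda^{-1}$, the second determinant adds nothing to the first, and at most $n$ of the $\Phi_j$ are independent. Theorem \ref{main} now gives integrability.

If no entry of $T$ vanishes, the stabiliser is central. We have $\dim Q_H=\dim K_+-\dim\cO$ and $\dim Q_{H'}=\dim K_+$. So \eqref{dim} equals $2(4n^2-1)-4(2n^2-1)+\dim\cO=2+\dim\cO$.
\end{proof}

On the leaves just counted, the free Hamiltonians are therefore insufficient unless $S$ has an eigenvalue of multiplicity $n-1$. The simplest of the additional integrals is $\tr(S\nu\nu^\dagger)$.

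\medskip
\noindent\textbf{Remark.} For $\kappa,\kappa'>0$ the integer $r$ of Theorem \ref{cylinders} counts escaping particles when $\Lambda$ has simple spectrum. In the factorisation $g=k_Lb_R$ of \cite{M}, the singular values of $k_L$ are $e^{\pm\Delta_i}$, with $\sinh\Delta_i=e^{q_i}/\sqrt{\kappa'}$. By \eqref{free}, the flow of $\Phi_1$ multiplies $k_L$ on the left by $e^{-2it\Lambda}$, up to a phase. So $r$ of the positions behave like $2|t\,\mathrm{Im}\,\lambda_j|+O(1)$, and the others stay bounded above.

\subsection{The spinless case}

Suppose that $S$ has an eigenvalue $\alpha^2\neq1$ of multiplicity $n-1$. The first equation in \eqref{spin} does not involve $\kappa$ or $\kappa'$, and its solutions are known \cite{FK,M,FG2}. Where $q_i-q_{i+1}>|\log\alpha|$ for all $i$, they are, up to diagonal conjugation, $T=e^{ip}\tilde T(q)$. Here $\tilde T$ is real orthogonal, and
\be\label{diagT}
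\tilde T_{ii}=\prod_{k\ne i}\Bigl[1-\frac{(\alpha-\alpha^{-1})^2}{4\sinh^2(q_i-q_k)}\Bigr]^{1/2}.
\ee

The coordinates $(q,p)$ are canonical for all signs of $\kappa,\kappa'$. To see this, take $F=q_j$ in \eqref{vf}, and let $e_j$ be the $j$-th diagonal matrix unit. The function $q_j$ is invariant under left multiplication by $Q$, so $k_F\in\k_+$. Differentiating on the right shows that the only non-zero block of $a'_F$ is $ie^{-q_j}e_jD$. Modulo $\cK$, the flow of $q_j$ therefore fixes $q$ and sends $T$ to $\exp(-2ite_j)T$. Thus
\[
\{q_i,q_j\}=0,\qquad \{q_i,p_j\}=2\delta_{ij}.
\]
By the Jacobi identity, $\{p_i,p_j\}$ does not depend on $p$. Entrywise complex conjugation of $g$ reverses the bracket and sends $(q,p)$ to $(q,-p)$, so $\{p_i,p_j\}$ is odd in $p$. Hence it vanishes.

Substituting \eqref{diagT} into \eqref{opening} gives a Liouville integrable $n$-particle Hamiltonian for all non-zero real $\kappa,\kappa'$. For $\kappa=y^2$ and $\kappa'=x^2$, the shift $q_i\mapsto q_i+\log x$ turns it into the Hamiltonian of \cite{M}.

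\end{document}
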